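\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A least-squares proof of the conditions for coalitional manipulability under scoring voting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coalition manipulates an election when its members obtain, by voting insincerely, a winner that each of them ranks above the sincere one. For large electorates, any scoring rule and any number of alternatives, Diss and Tsvelikhovskiy characterized by a system of inequalities the profiles at which this can happen. This note gives a short proof of their theorem. The coalition minimizes the sum of the squared leads of its alternative over the rivals, and one exchange of two names on a ballot shows that this strategy wins whenever the inequalities hold. The proof uses no induction, no separation theorem and no result on majorization.
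\end{abstract}

\section{Introduction}

By the theorem of Gibbard \cite{G} and Satterthwaite \cite{S}, every non-dictatorial voting rule with at least three possible winners sometimes rewards insincere voting. To measure how often a coalition can profit in this way, one needs a description of the profiles at which it can.

Scoring rules have been studied closely from this point of view. Such descriptions were obtained for the Plurality rule in \cite{LM}, for the three-alternative Borda rule in \cite{FLS}, and for all three-alternative scoring rules in \cite{MT}. Diss and Tsvelikhovskiy \cite[Theorem 3.1]{DT} covered every scoring rule and every number of alternatives, for large electorates. Their proof removes the alternatives one at a time, changing the rule and recomputing the inequalities at each step. The theorem can also be derived from Rado's description of the convex hull of the permutations of a vector \cite{R}, and Guo, Hu and Zhang \cite{GHZ} have recently applied that classical theory to multiwinner manipulation. In the language of scheduling, the problem with divisible votes had been treated by Xia, Conitzer and Procaccia \cite{XCP}.

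The goal of this note is a proof that needs neither the recursion nor any of this theory. We let the coalition make the leads of its alternative as equal as it can, in the sense of least squares. The rivals that remain unbeaten must then receive the lowest weights on every ballot it casts, and one of the inequalities says that this is enough to beat at least one of them. Hence no rival remains unbeaten. The idea of minimizing a sum of squares and examining a level set of the minimizer comes from Fujishige's work on polymatroids \cite{F}. Our contribution is to apply it directly to the ballots, where it proves the whole theorem in a few lines.

Section \ref{prelim} fixes the notation. Section \ref{main} illustrates the argument with three alternatives, proves the theorem and draws two consequences. Section \ref{compare} compares the proof with the earlier ones, and Section \ref{concl} concludes.

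\section{Preliminary definitions}\label{prelim}

We use the model of \cite{DT}. There are $m\geq3$ alternatives $A_1,\dots,A_m$. A \emph{profile} $p=(p_1,\dots,p_{m!})$, with $p_j\geq0$ and $\sum_jp_j=1$, lists the proportions of voters holding each linear order. The electorate is large, meaning that a group of voters can be divided in arbitrary real proportions.

\begin{defn}
A \emph{scoring rule} is given by weights $w_1\geq\dots\geq w_m$ with $w_1>w_m$. A ballot gives $w_r$ points to the alternative in position $r$. An alternative \emph{wins} if its total score is strictly greater than every other.
\end{defn}

We label the alternatives so that sincere voting ranks them $(A_1,\dots,A_m)$, which is called the \emph{initial arrangement}. Fix $k\neq1$. The \emph{coalition with unifying alternative $A_k$} consists of the voters who prefer $A_k$ to $A_1$. Its proportion, written $\mathfrak C_{A_k}$ in \cite{DT}, is denoted here by $c$. The alternatives $A_i$ with $i\neq k$ are the \emph{rivals}, and we identify them with their indices.

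\begin{defn}
The profile is \emph{manipulable} by this coalition if its members can vote so that $A_k$ wins while all other voters stay sincere.
\end{defn}

Let $s_i$ be the score that $A_i$ receives from the voters outside the coalition. For each rival put
\[
d_i=d(A_k,A_i)=w_1c+s_k-s_i .
\]
This is the advantage of $A_k$ over $A_i$ when the coalition has put $A_k$ first and has not yet filled the other positions.

\begin{defn}
A \emph{strategy} is a family of numbers $x_b\geq0$ with sum $c$, indexed by the ballots $b$ that rank $A_k$ first. Here $x_b$ is the proportion of the electorate that belongs to the coalition and casts $b$. The ballot $b$ is \emph{used} if $x_b>0$. Writing $b(i)$ for the points that $b$ gives to $A_i$, the final \emph{lead} of $A_k$ over the rival $A_i$ is
\begin{equation}\label{lead}
\ell_i=d_i-\sum_b x_b\,b(i).
\end{equation}
\end{defn}

Exchanging $A_k$ with the first alternative on a ballot cannot lower the score of $A_k$ or raise that of a rival. Thus \emph{the profile is manipulable if and only if some strategy makes all leads positive}.

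Finally, let $M_1\geq\dots\geq M_{m-1}$ be the numbers $d_i$ in decreasing order. For $1\leq r\leq m-1$ put
\[
D_r=M_{m-r}+\dots+M_{m-1},\qquad W_r=w_{m-r+1}+\dots+w_m .
\]
So $D_r$ is the sum of the $r$ smallest $d_i$, and $W_r$ is the sum of the $r$ smallest weights.

\section{Conditions describing manipulability}\label{main}

The idea is already visible for $m=3$ and $w=(1,\lambda,0)$. The coalition must divide $\lambda c$ points between two rivals $i$ and $j$. Let it make the two leads as close as possible. Either both equal $(d_i+d_j-\lambda c)/2$, or the rival with the smaller lead, say $i$, receives no points and $\ell_i=d_i$. This strategy therefore wins if $d_i>0$, $d_j>0$ and $d_i+d_j>\lambda c$, and these conditions are clearly necessary. For general $m$, a sum of squares takes the place of the distance between the two leads.

\begin{thm}[Diss and Tsvelikhovskiy]\label{thm}
Let $m\geq3$, let $w$ be any scoring rule, and let $p$ be a profile with initial arrangement $(A_1,\dots,A_m)$. Then $p$ is manipulable by the coalition with unifying alternative $A_k$ if and only if
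\begin{equation}\label{SI}
D_r>cW_r\qquad\text{for } r=1,\dots,m-1.
\end{equation}
\end{thm}

The hypotheses on $p$ are the Preliminary Inequalities of \cite{DT}. With $h=m-1-r$, the system \eqref{SI} reads
\[
\sum_{i\neq k}d(A_k,A_i)-\sum_{j=1}^{h}M_j>(w_{h+2}+\dots+w_m)\,c,\qquad h=0,\dots,m-2,
\]
which is exactly their list of Strategic Inequalities.

\begin{proof}
\emph{Necessity.} Take a strategy with all leads positive, and let $S$ consist of $r$ rivals with the smallest $d_i$. Every ballot gives the members of $S$ at least $W_r$ points in total. Summing \eqref{lead} over $S$ gives
\[
0<\sum_{i\in S}\ell_i\leq D_r-cW_r .
\]

\emph{Sufficiency.} Assume \eqref{SI}. The strategies form a nonempty compact set, so one of them minimizes $\sum_{i\neq k}\ell_i^2$. Suppose that it does not win, so that $S=\{i:\ell_i\leq0\}$ has $r\geq1$ elements.

No used ballot $b$ has $b(i)>b(j)$ for rivals $i\in S$ and $j\notin S$. Otherwise, let a small part of the voters casting $b$ exchange $A_i$ and $A_j$. This raises $\ell_i$ and lowers $\ell_j$ by the same amount $t>0$, and leaves the other leads unchanged. The sum of squares changes by
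\begin{equation}\label{swap}
(\ell_i+t)^2+(\ell_j-t)^2-\ell_i^2-\ell_j^2=2t\,(\ell_i-\ell_j+t).
\end{equation}
Since $\ell_i<\ell_j$, this is negative for small $t$, contrary to minimality.

Every used ballot therefore gives the members of $S$ the $r$ smallest weights, that is, $W_r$ points in total. Summing \eqref{lead} over $S$ gives
\begin{equation}\label{tight}
\sum_{i\in S}\ell_i=\sum_{i\in S}d_i-cW_r\geq D_r-cW_r .
\end{equation}
The left side is at most $0$ by the definition of $S$, and the right side is positive by \eqref{SI}. This is a contradiction.
\end{proof}

Equal weights, equal values of the $d_i$, an empty coalition and the case in which $S$ contains all rivals need no separate treatment. Nothing in the rest of this section is needed for the theorem.

\begin{ex}
In the four-alternative Borda example of \cite{DT} one has $w=(3,2,1,0)$, $k=2$, $c=5/9$ and $(d_1,d_3,d_4)=(8/9,7/9,6/9)$. The numbers $D_r-cW_r$ are $6/9$, $8/9$ and $6/9$, so the profile is manipulable. Let $3/9$ of the electorate cast $(A_2,A_1,A_3,A_4)$ and $2/9$ cast $(A_2,A_4,A_3,A_1)$. All three leads are then $2/9$. As the sum of the leads does not depend on the strategy, this is a least-squares strategy.
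\end{ex}

Such a strategy always gives the best possible margin. The resulting formula is an analogue of the makespan formula for preemptive scheduling on uniform machines \cite{GS}.

\begin{cor}
Whether or not the profile is manipulable, a strategy minimizing $\sum\ell_i^2$ also maximizes the smallest lead, and that lead equals
\[
\min_{1\leq r\leq m-1}\frac{D_r-cW_r}{r}.
\]
\end{cor}

\begin{proof}
For any strategy, the sum in the necessity part gives $r\min_i\ell_i\leq D_r-cW_r$ for all $r$. For a least-squares strategy, let $S$ be the set of rivals with the smallest lead. The derivation of \eqref{tight} used only that $\ell_i<\ell_j$ for $i\in S$ and $j\notin S$. Hence $r\min_i\ell_i\geq D_r-cW_r$ for $r=|S|$.
\end{proof}

\begin{rmk}
The proof of Theorem \ref{thm} is valid for arbitrary real numbers $d_i$ and any $c\geq0$. It therefore applies to any fixed part of the coalition, with $c$ and the $d_i$ computed for that part.
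\end{rmk}

With finitely many indivisible votes, \eqref{SI} remains necessary but is no longer sufficient, as an example in \cite{DT} shows. Rounding methods for this situation are given in \cite{XCP}, and sums of squares over integer points are studied in \cite{FM}. The exchange \eqref{swap} shows that a slack independent of the number of voters restores sufficiency.

\begin{cor}
In a finite electorate, count $c$ in voters and the $d_i$ in points, and let $\delta=\max_{2\leq j<m}(w_j-w_{j+1})$. If $D_r-cW_r>\binom r2\delta$ for $r=1,\dots,m-1$, then the coalition can make $A_k$ win.
\end{cor}

\begin{proof}
Minimize $\sum\ell_i^2$ over the strategies with integer $x_b$. List the rivals by increasing lead, and let $S$ be the part of the list before the first jump larger than $\delta$, or the whole list if there is none. Put $r=|S|$.

Suppose that a used ballot has $b(i)>b(j)$ for rivals $i\in S$ and $j\notin S$, and choose such a pair with $t=b(i)-b(j)$ smallest. A rival receiving a weight strictly between $b(j)$ and $b(i)$ would give a closer pair, whether or not it lies in $S$. Hence $t\leq\delta<\ell_j-\ell_i$. An exchange by one voter then makes \eqref{swap} negative, which is impossible. So \eqref{tight} holds, and
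\[
r\min_i\ell_i+\binom r2\delta\;\geq\;\sum_{i\in S}\ell_i\;\geq\;D_r-cW_r\;>\;\binom r2\delta .
\]
All leads are therefore positive.
\end{proof}

\section{Some comparisons with earlier proofs}\label{compare}

In classical terms, Theorem \ref{thm} says when a mixture of permutations of $c(w_2,\dots,w_m)$ lies strictly below $(d_i)$ in every coordinate. It is a variant of the theorems of Hardy, Littlewood and P\'olya \cite{HLP} and of Rado \cite{R}; see \cite{MOA,N} for expositions. Quoting those theorems shortens a proof only by moving the work elsewhere, so we compare complete arguments. We know of three kinds.

\begin{enumerate}
\item \emph{Elimination.} The proof in \cite{DT}, like the scheduling algorithm of \cite{GS} to which \cite{XCP} reduces the problem, places one rival and merges two weights into a new one. It needs an induction, a case distinction, an auxiliary $\varepsilon$, and a check of the whole system for the new weights.

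\item \emph{Successive transfers.} The method of \cite{HLP} moves points between two coordinates at a time. The pair and the amount must be chosen so that all partial-sum inequalities survive, and the process must be shown to stop. Strict inequalities and unequal totals require a further adjustment. Above, an exchange is made once, is arbitrarily small, and has no inequalities to preserve.

\item \emph{Separation.} The shortest earlier route known to us is Rado's. Adapted to the present problem, it separates the attainable lead vectors from the positive orthant by a hyperplane and shows that the normal vector is nonnegative. It then sorts the coordinates of the normal and combines the inequalities \eqref{SI} by summation by parts. The separation theorem is itself usually proved by taking a nearest point. The proof above keeps only the existence of a nearest point. It dispenses with the hyperplane, the sorting of its normal and the summation by parts, and reaches its contradiction from a single inequality of \eqref{SI}.
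\end{enumerate}

The closest relative of our argument is Fujishige's theorem \cite{F} that the base of minimum norm in a polymatroid has tight level sets, of which \eqref{tight} is the counterpart. There the feasible set is defined by inequalities, and tightness comes from submodularity. To use that result here, one would still have to show that the points satisfying the inequalities are mixtures of ballots, which is the substance of Theorem \ref{thm}. Minimizing over the mixtures themselves removes both steps. The advice to rank the most dangerous rivals last is also familiar, from the greedy algorithm of Zuckerman, Procaccia and Rosenschein \cite{ZPR}. We have not seen the theorem proved in the present way, but we claim no novelty for the least-squares principle or for exchange arguments as such.

\section{Conclusion}\label{concl}

The characterization of \cite{DT} follows from the existence of a minimum on a simplex and the identity \eqref{swap}. The same argument gives the best margin of victory and a sufficient condition for finite electorates. Two extensions suggest themselves. The first is to find the least slack that suffices in a finite electorate for a given rule. The second is to look for a similar extremal choice under scoring rules with successive eliminations, where an exchange on a ballot can affect several rounds.

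\end{document}
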